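\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\bar{\Omega}}
\newcommand{\G}[1]{\Gamma^{\le #1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of global existence for the\\ Euler--Coriolis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren and Tian showed that small, regular and localized data for the 3D
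incompressible Euler--Coriolis system produce global solutions which decay
like $t^{-1}$ and scatter. We give a short proof of their theorem, with all
nonlinear estimates carried out in physical space. The main tool is an
operator that commutes with the linear flow and measures how far the velocity
is from a Beltrami field.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a frame rotating about $e_3=(0,0,1)$, the velocity $u$ and the pressure $p$
of an ideal fluid filling $\R^3$ obey the Euler--Coriolis system
\begin{equation}\label{EC}
\pa_t u+u\cdot\nabla u+e_3\times u+\nabla p=0,\qquad \dv u=0 .
\end{equation}
This system also governs perturbations of the rigid rotation
$U_{\rm rot}=\frac12e_3\times x$. If $R(t)$ is the rotation about $e_3$ by the
angle $t/2$, then $u$ solves \eqref{EC} exactly when
\begin{equation}\label{U}
U(t,x)=U_{\rm rot}(x)+R(t)\,u(t,R(-t)x)
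\end{equation}
solves the Euler equations. Small data global existence for \eqref{EC} was
proved by Guo, Pausader and Widmayer \cite{GPW} under axial symmetry, and by
Ren and Tian \cite{RT} without it. Our purpose is to give a short,
self-contained proof of the theorem of \cite{RT}.

Let $S=x\cdot\nabla$ and $\Omega=x_1\pa_2-x_2\pa_1$. For a vector field $f$,
let $\Om f=\Omega f-e_3\times f$.

\begin{theorem}\label{main}
Let $\beta_0>0$, and put $M=2\cdot10^4+\lceil 24/\beta_0\rceil$ and
$M_1=M_2=2M$. There is $\eps_0>0$ with the following property. If $u_0$ is
divergence free and
\begin{equation}\label{data}
\|u_0\|_{H^{M_1}}+\sum_{j+k\le M_2}\|S^j\Om^k u_0\|_{L^2}
+\||x|^{1+\beta_0}u_0\|_{L^2}\le\eps<\eps_0,
\end{equation}
then \eqref{EC} has a unique global solution $u\in C([0,\infty);C^2(\R^3))$
with data $u_0$. Hence \eqref{U} is a global Euler flow with data
$U_{\rm rot}+u_0$. Moreover,
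\[
\|u(t)\|_{L^\infty}\lesssim\eps\jb{t}^{-1},\qquad
\|u(t)-u_{\rm lin}(t)\|_{L^2}\lesssim\eps^2\jb{t}^{-2/3},
\]
where $u_{\rm lin}$ solves
$\pa_tu_{\rm lin}+e_3\times u_{\rm lin}+\nabla p_{\rm lin}=0$,
$\dv u_{\rm lin}=0$.
\end{theorem}

Some comments on the statement and its history follow.

\begin{enumerate}
\item Theorem~\ref{main} contains \cite[Theorem 1.1]{RT}, which asserts the
result for some $\beta_0,M_1,M_2$, with no rate of scattering. The values
$\beta_0=10^{-2}$, $M_1=M_2=10^6$ indicated there are covered. As usual,
solutions are understood to be continuous in time with values in $L^2$, with
the pressure given by the Leray projection.

\item The linearized system has the dispersion relation
$\pm\Lambda(\xi)=\pm\xi_3/|\xi|$. Its decay rate $t^{-1}$ is known and is
optimal; see \cite{KLT,GHPW,Ren}, and formula \eqref{sphere} below at $x=0$.
For the linear theory near non-uniform rotations, see \cite{MRZ}.

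\item The proofs in \cite{GPW,RT} develop the space-time resonance framework
of Guo, Huang, Pausader and Widmayer \cite{GHPW}. They bound fractional norms
of the profile uniformly in time, by a case analysis of frequency
interactions. In \cite{RT} a multiscale bilinear decomposition is needed as
well. We use none of this, and we do not recover those profile bounds. We rely
only on the inequalities of Hardy, Sobolev and Calder\'on--Zygmund, the
Riesz--Thorin theorem, and the textbook construction of local solutions.
\end{enumerate}

The proof rests on three ideas.

\begin{itemize}
\item \emph{Classical null forms.}
Written in terms of the vector potential $\psi$ of $u$, the term
$u\cdot\nabla u$ is a sum of Jacobians $\pa_jf\pa_kg-\pa_kf\pa_jg$. The fields
$S$ and $\Omega$ give each Jacobian a pointwise gain of $|x_h|^{-1}$, where
$x_h=(x_1,x_2)$. The gain is $|x|^{-1}$ if one of the derivatives is $\pa_3$.
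So only a neighbourhood of the vertical axis is dangerous. The null forms are
Klainerman's \cite{Kl}, and incompressibility is used in a similar way by Lei
\cite{Lei}. The use of $S$ and $\Om$ for \eqref{EC}, with the associated
energy and interpolation estimates, comes from \cite{GHPW,RT}.

\item \emph{The Beltrami defect.}
Let $\omega=\curl u$. A linear wave with $\omega=\kappa u$ that starts near
the origin is found at time $t$ near the height $x_3=-t(1-\Lambda^2)/\kappa$.
This suggests that
\[
V=x_3\,\omega+t\,(1-\Lambda(D)^2)u
\]
is much smaller than $tu$. Apart from terms containing $\Lambda^2$, we have
$t\,u\times\omega=V\times\omega$ and $x_3\,u\times\omega=u\times V$. These two
identities give a linear transport equation for $V$, and the terms containing
$\Lambda^2$ turn out to be null forms with the gain $|x|^{-1}$. One energy
estimate then yields $\|V\|_{L^2}\lesssim\eps t^{0.31}$, which is enough to
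control the nonlinearity near the axis.

That the vanishing of $u\times\omega$ on Beltrami fields is the decisive
cancellation was discovered in \cite{RT}, on the Fourier side. The new point
here is that $V$ expresses it by exact identities. Letting the norm of a
commuting operator grow is a familiar device, see \cite{HN}. We also make one
normal form correction in the sense of Shatah \cite{Sh}.

\item \emph{A pointwise bound for the linear kernel.}
On each sphere $|\xi|=\rho$ the phase $x\cdot\xi+t\Lambda(\xi)$ is linear. The
kernel of the linear flow is therefore an explicit one-dimensional integral.
The resulting bound gives the decay of $u$ directly from Duhamel's formula.
\end{itemize}

\subsection{Organization of the article}

Section~\ref{s:over} fixes the notation and reduces Theorem~\ref{main} to a
bootstrap proposition. Section~\ref{s:str} contains the energy estimates and
the null form identities, and Section~\ref{s:lin} the linear estimates. We
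bound $V$ in Section~\ref{s:V} and close the bootstrap in
Section~\ref{s:decay}. Interpolation and the local theory are treated in the
appendix.

\section{Overview of the proof}\label{s:over}

\paragraph{Notation.}
We write $\jb{y}=(1+|y|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$.
Repeated indices are summed. Constants may depend on $\beta_0$, but never on
$t$, $\eps$ or the parameter $\eps_1$ below. Since \eqref{EC} is autonomous,
\emph{from now on the data are prescribed at $t=1$}.

\paragraph{Important constants.}
We fix $\delta=10^{-3}$ and $\beta=\beta_0/2$. For $p\in\{4,12\}$ we define
$p^-$ by $1/p^-=1/p+\delta$.

\subsection{The unknowns}

Let $\PP$ be the Leray projector, and let $\curl^{-1}=(-\Delta)^{-1}\curl$.
Thus $\curl\curl^{-1}=\curl^{-1}\curl=\PP$ and $\curl^{-1}\PP=\curl^{-1}$. Set
\[
A=-\pa_3\curl^{-1},\qquad L=\pa_t+A .
\]
The operator $A$ is a skew-adjoint multiplier of order zero. If $\dv f=0$,
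then $\curl(e_3\times f)=-\pa_3f$, and so
\begin{equation}\label{Aprop}
Af=\PP(e_3\times f),\qquad \curl Af=-\pa_3f,\qquad A^2f=-\Lambda(D)^2f .
\end{equation}
The system \eqref{EC} becomes
\begin{equation}\label{eqn}
Lu=\N,\qquad \N=-\PP(u\cdot\nabla u)=\PP(u\times\omega).
\end{equation}
We shall use the divergence free fields $\psi=\curl^{-1}u$ and $a=-A\psi$.
They satisfy
\begin{equation}\label{rel}
\curl\psi=u,\qquad \curl a=\pa_3\psi=-Au,\qquad A^2u=\pa_3a .
\end{equation}

\subsection{Vector fields}

Let $\Gamma$ be any of $\pa_1,\pa_2,\pa_3,S,\Om$, where $\Om$ acts on scalars
as $\Omega$. For a word $\alpha$ of length $|\alpha|$ we write $\Gamma^\alpha$
for the corresponding product, and
\[
|\G{k}f|^2=\sum_{|\alpha|\le k}|\Gamma^\alpha f|^2 .
\]
Since $\Om-\Omega$ is a constant matrix, this quantity is pointwise comparable
to the one computed component by component.

Each $\Gamma$ preserves divergence free fields and commutes with $\PP$ and
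$A$. The fields $\pa_j$ and $\Om$ commute with $\curl^{-1}$, while
$S\curl^{-1}=\curl^{-1}(S+1)$. Each $[\Gamma,\pa_j]$ is a constant multiple of
some $\pa_k$. The product $f\cdot\nabla g$ obeys the Leibniz rule, with the
extra term $-f\cdot\nabla g$ when $\Gamma=S$. Hence
\begin{equation}\label{leib}
\big|\Gamma^\alpha(f\cdot\nabla g)-f\cdot\nabla\Gamma^\alpha g\big|
\lesssim\sum_{i+j\le|\alpha|,\ j<|\alpha|}|\G{i}f|\,|\G{j+1}g| .
\end{equation}

Call $T$ a \emph{zero-order multiplier} if its symbol is homogeneous of degree
zero and smooth away from the origin. Then $[\Gamma,T]$ is of the same kind.
The Calder\'on--Zygmund theorem, the Sobolev inequality, and Hardy's
inequality $\||\xi|^{-1}\hat f\|_2\lesssim\|\nabla\hat f\|_2$ give, for
$1<p<\infty$,
\begin{equation}\label{mult}
\begin{aligned}
\|\G{k}Tf\|_p&\lesssim\|\G{k}f\|_p,&
\|\jb{x}\G{k}Tf\|_2&\lesssim\|\jb{x}\G{k}f\|_2,\\
\|\G{k}\curl^{-1}f\|_6&\lesssim\|\G{k}f\|_2,&
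\|\G{k}\curl^{-1}f\|_2&\lesssim\|\jb{x}\G{k}f\|_2 .
\end{aligned}
\end{equation}

The following standard facts are proved in the appendix.

\begin{lemma}\label{local}
Assume \eqref{data}. Then
\begin{equation}\label{data2}
\|\G{M}u_0\|_2+\|\jb{x}^{1+\beta}\G{12}u_0\|_2\lesssim\eps .
\end{equation}
There is a unique solution on a maximal interval $[1,T^*)$. On this interval
$\G{M-1}u$ is continuous and $\jb{x}\G{12}u$ is $C^1$, with values in $L^2$,
and
\begin{equation}\label{energy}
\|\G{M}u(t)\|_2\le\|\G{M}u_0\|_2\,
\exp\Big(C\int_1^t\|\G{1}u(s)\|_\infty\,ds\Big).
\end{equation}
If $T^*<\infty$, the integral in \eqref{energy} diverges as $t\to T^*$.
\end{lemma}

By \eqref{mult}, $\G{12}\psi$ is also $C^1$ with values in $L^2$. This
regularity justifies all the computations below.

\subsection{The key bootstrap argument}

We propagate two decay rates for the vector potential. Put
\[
B(t)=t\,\|\G{2}\psi(t)\|_\infty+t^{4/7}\|\psi(t)\|_4 .
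\]

\begin{proposition}\label{boot}
There are $C_0\ge1$ and $\eps_*>0$ such that the following holds. Assume
\eqref{data}, let $\eps\le\eps_1\le\eps_*$ and $T<T^*$, and suppose that
\begin{equation}\label{BA}
B(t)\le\eps_1\qquad\text{for }1\le t\le T .
\end{equation}
Then $B(t)\le C_0(\eps+\eps_1^2)$ and $\|\N(t)\|_2\lesssim\eps_1^2t^{-5/3}$ on
$[1,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{boot}]
By Lemma~\ref{local} and Sobolev embedding, $B$ is continuous and, after
enlarging $C_0$, we have $B(1)\le C_0\eps$. Take $\eps_1=4C_0\eps$, with
$\eps$ so small that $\eps_1\le\eps_*$ and $\eps_1^2\le\eps$. The proposition
improves \eqref{BA} to $B\le\eps_1/2$, so $B\le\eps_1$ on all of $[1,T^*)$.
Thus $\|\G{1}u\|_\infty\lesssim\eps/t$, and $T^*=\infty$ by Lemma~\ref{local}.
The solution is continuous in $H^{M-1}\subset C^2$. Finally, $e^{tA}$ is
unitary and $\pa_t(e^{tA}u)=e^{tA}\N$. Hence $e^{tA}u(t)$ converges in $L^2$
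to some $u_+$, with error $O(\eps^2t^{-2/3})$, and we take
$u_{\rm lin}=e^{-tA}u_+$.
\end{proof}

In Sections~\ref{s:str}, \ref{s:V} and \ref{s:decay} we assume the hypotheses
of Proposition~\ref{boot}, with $\eps_*$ small, and $1\le t\le T$.

\section{Structure of the nonlinearity}\label{s:str}

\subsection{Basic energy estimates}

Ten vector fields will suffice in the nonlinear analysis. Set
\[
\Psi=|\G{10}\psi|+|\G{10}a| .
\]

\begin{lemma}\label{Lp}
We have
\begin{gather}
\|\G{10}\psi\|_\infty\lesssim\eps_1t^{-1+\delta},\qquad
\|\Psi\|_2\lesssim\eps_1t^{\delta},\qquad
\|\Psi\|_3\lesssim\eps_1t^{-\frac8{21}+\delta},\label{Lp1}\\
\|\Psi\|_{4^-}\lesssim\eps_1t^{-\frac47+4\delta},\qquad
\|\Psi\|_{12^-}\lesssim\eps_1t^{-\frac67+4\delta}.\label{Lp2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{mult}, \eqref{energy} and \eqref{BA},
\[
\|\G{M}\psi\|_6\lesssim\|\G{M}u\|_2\lesssim\eps_1t^{C\eps_1}.
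\]
Next, $L\psi=-\curl^{-1}\dv(u\otimes u)$, and $\curl^{-1}\dv$ is a zero-order
multiplier. The product estimate \eqref{moser} gives
\[
\frac{d}{dt}\|\G{10}\psi\|_2\lesssim\|u\|_\infty\|\G{10}u\|_2
\lesssim\eps_1^2t^{-1+C\eps_1}.
\]
With \eqref{mult} and \eqref{data2} at $t=1$, this yields
$\|\G{10}\psi\|_2\lesssim\eps_1t^{C\eps_1}$.

Now apply Lemma~\ref{GN} to $\psi$, with $m=M$, $p_M=6$ and no weights. The
choice $p_0=\infty$, $j=11$ and the embedding $W^{1,6M/11}\subset L^\infty$
give
\[
\|\G{10}\psi\|_\infty\lesssim\eps_1t^{-1+\frac{11}M+C\eps_1}.
\]
The choice $p_0=4$, $j=10$ bounds $\|\G{10}\psi\|_p$, where
$\frac1p=\frac14-\frac5{6M}$, by $\eps_1t^{-\frac47(1-\frac{10}M)+C\eps_1}$.
Interpolating with the $L^2$ bound, we get
\[
\|\G{10}\psi\|_4\lesssim\eps_1t^{-\frac47+\frac8M+C\eps_1}.
\]
Since $M\ge2\cdot10^4$, we may assume $11/M+C\eps_1\le\delta$. H\"older's
inequality then shows that, for $2\le p\le\infty$,
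\[
\|\G{10}\psi\|_p\lesssim\eps_1t^{-\sigma(p)+\delta},\qquad
\sigma(p)=\min\Big\{\frac{16}7\Big(\frac12-\frac1p\Big),\
1-\frac{12}{7p}\Big\}.
\]
For $p<\infty$ the same bound holds for $a$, by \eqref{mult}. It remains to
note that $\sigma(3)=\frac8{21}$, $\sigma(4)=\frac47$, $\sigma(12)=\frac67$
and $\sigma(p^-)\ge\sigma(p)-3\delta$.
\end{proof}

Since $\jb{x}^{-1}\in L^q$ for every $q>3$, it follows from \eqref{Lp2} that
\begin{equation}\label{F1L2}
\|\jb{x}^{-1}\Psi^2\|_2\lesssim\|\Psi\|_{12^-}^2
\lesssim\eps_1^2t^{-\frac{12}7+8\delta}.
\end{equation}

\subsection{Null type structures}

For scalar functions $f,g$ let $Q_{jk}(f,g)=\pa_jf\,\pa_kg-\pa_kf\,\pa_jg$.

\begin{lemma}\label{null}
For $m\ge0$ and $1\le j,k\le3$,
\[
\jb{x_h}\,|\G{m}Q_{jk}(f,g)|+\jb{x}\,|\G{m}Q_{j3}(f,g)|
\lesssim|\G{m+1}f|\,|\G{m+1}g| .
\]
\end{lemma}

\begin{proof}
The expression $\Gamma Q_{jk}(f,g)$ is a linear combination of null forms in
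the pairs $(\Gamma f,g)$, $(f,\Gamma g)$ and $(f,g)$. If $k=3$, only forms
$Q_{i3}$ occur, because $[\Gamma,\pa_3]$ is a multiple of $\pa_3$. So we may
take $m=0$.

Let $K=|\G{1}f||\G{1}g|$ and
$Y=\nabla f\times\nabla g=(Q_{23},Q_{31},Q_{12})$. Clearly $|Y|\le K$. For
every $y\in\R^3$,
\[
y\times Y=(y\cdot\nabla g)\nabla f-(y\cdot\nabla f)\nabla g .
\]
For $y=x$ and $y=e_3\times x$ the operator $y\cdot\nabla$ is $S$ or $\Omega$,
so $|y\times Y|\lesssim K$. These two vectors are orthogonal and have length
at least $|x_h|$. Hence $|x_h||Y|\lesssim K$, and then
$|x_3||e_3\times Y|\le|x\times Y|+|x_h||Y|\lesssim K$.
\end{proof}

We denote by $\Q$ any vector field whose components are constant-coefficient
combinations of forms $Q_{j3}(f,g)$, with $f,g$ among the components of
$\psi,a,\nabla\psi,\nabla a$. Let $\epsilon_{jkl}$ be the Levi-Civita symbol.
Since
$u\cdot\nabla u=\epsilon_{jkl}\pa_k\psi_l\,\pa_ju
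=\frac12\epsilon_{jkl}Q_{kj}(\psi_l,u)$, Lemma~\ref{null} gives
\begin{equation}\label{nullbd}
|\G{7}(u\cdot\nabla u)|\lesssim\jb{x_h}^{-1}\Psi^2,\qquad
|\G{7}\Q|\lesssim\jb{x}^{-1}\Psi^2 .
\end{equation}

\begin{lemma}\label{ident}
For $h\in\{\psi,a\}$, the fields $\pa_3h\cdot\nabla u$ and
$u\cdot\nabla\pa_3h$ are of type $\Q$. Moreover,
\begin{equation}\label{A2}
A^2u\times\omega=\nabla\Big(u\cdot\pa_3a+\frac12|\pa_3\psi|^2\Big)+\Q .
\end{equation}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo such forms $Q_{j3}$, so that
$\pa_3f\,\pa_jg\equiv\pa_jf\,\pa_3g$. Then
\begin{gather*}
\pa_3h\cdot\nabla u=\pa_3h_j\,\pa_ju\equiv(\dv h)\,\pa_3u=0,\\
u\cdot\nabla\pa_3h=\epsilon_{jkl}\,\pa_k\psi_l\,\pa_3\pa_jh
\equiv\epsilon_{jkl}\,\pa_3\psi_l\,\pa_k\pa_jh=0 .
\end{gather*}
Let $b=\pa_3\psi=\curl a$. By what we just proved,
\begin{align*}
\nabla(u\cdot\pa_3a)
&=\pa_3a\cdot\nabla u+u\cdot\nabla\pa_3a+\pa_3a\times\omega+u\times\pa_3b\\
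&\equiv\pa_3a\times\omega+u\times\pa_3b .
\end{align*}
Since $u=\curl\psi$ and $\dv b=0$,
\[
(u\times\pa_3b)_i=\pa_3b_j\,(\pa_j\psi_i-\pa_i\psi_j)
\equiv(\dv b)\,b_i-b_j\,\pa_ib_j=-\tfrac12\pa_i|b|^2 .
\]
As $A^2u=\pa_3a$, this proves \eqref{A2}.
\end{proof}

\section{Linear dispersion}\label{s:lin}

The linear estimates involve the weight
\[
w(x)=\jb{x_h}^{-1/2}+\jb{x_3}^{-1/2}.
\]
Fix $\varphi\in C_c^\infty(\R)$, supported in $[\frac12,2]$, such that
$\sum_{\lambda\in2^{\mathbb Z}}\varphi(\rho/\lambda)=1$ for $\rho>0$. Let
\[
G_\tau(x)=\int_{\R^3}e^{i(x\cdot\xi+\tau\Lambda(\xi))}\varphi(|\xi|)\,d\xi .
\]

\begin{lemma}\label{kernel}
For all $\tau\in\R$,
\[
|G_\tau(x)|\lesssim\jb{\tau}^{-1}w(x),\qquad
\|G_\tau\|_4\lesssim\jb{\tau}^{-5/7}.
\]
\end{lemma}

\begin{proof}
For $|\tau|\le1$ the functions $G_\tau$ are bounded in the Schwartz class.
Also $G_{-\tau}(x)=G_\tau(-x)$. So let $\tau\ge1$. For $\xi=\rho\theta$ with
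$|\theta|=1$, the phase equals $(\rho x+\tau e_3)\cdot\theta$. Integration
over the sphere gives
\begin{equation}\label{sphere}
G_\tau(x)=4\pi\int\frac{\sin\Phi}{\Phi}\,\varphi(\rho)\rho^2\,d\rho,\qquad
\Phi=|\rho x+\tau e_3| .
\end{equation}
Let $r=|x|>0$, $s=r\rho+\tau x_3/r$ and $d=\tau|x_h|/r$. Then
$\Phi^2=s^2+d^2$, and
\[
G_\tau(x)=\frac{4\pi}r\int\frac{\sin\Phi}{\Phi}\,\eta(s)\,ds,\qquad
\frac{\sin\Phi}{\Phi}=-\frac1s\,\pa_s\cos\Phi .
\]
Here $\eta(s)=\varphi(\rho)\rho^2$ satisfies
$\|\eta\|_{L^\infty}+\|\eta'\|_{L^1}\lesssim1$. One integration by parts shows
that
\begin{equation}\label{tail}
\Big|\int_{|s|\ge s_0}\frac{\sin\Phi}{\Phi}\,\eta(s)\,ds\Big|\lesssim s_0^{-1}
\qquad\text{for every }s_0>0 .
\end{equation}
Take $s_0=\jb{d}^{1/2}$, and use $|\sin\Phi/\Phi|\lesssim\jb{d}^{-1}$ for
$|s|\le s_0$. We obtain
\begin{equation}\label{Gout}
|G_\tau(x)|\lesssim r^{-1}\jb{d}^{-1/2}.
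\end{equation}

\emph{Case 1: $r\ge\tau/8$.}
Here $r^2\jb{d}\gtrsim r^2+r\tau|x_h|\gtrsim\tau^2\jb{x_h}$, so
$|G_\tau|\lesssim\tau^{-1}\jb{x_h}^{-1/2}$. In polar coordinates, \eqref{Gout}
also gives
\[
\int_{r\ge\tau/8}|G_\tau|^4\,dx\lesssim\int_{\tau/8}^\infty\frac{dr}{r^2}
\int_0^\pi\frac{\sin\vartheta\,d\vartheta}{\jb{\tau\sin\vartheta}^2}
\lesssim\tau^{-3}\log(2\tau).
\]

\emph{Case 2: $r\le\tau/8$.}
Now $\Phi\ge3\tau/4$, so $|G_\tau|\lesssim\tau^{-1}$. Let
$\ell=|x_3|+r^2/\tau$.

If $\tau|x_3|\ge4r^2$, then $|s|\ge\tau|x_3|/(2r)$ on the support of $\eta$.
By \eqref{tail}, $|G_\tau|\lesssim(\tau|x_3|)^{-1}\lesssim(\tau\ell)^{-1}$.

If $\tau|x_3|\le4r^2$, then $|x_3|\le r/2$, and so $d\ge\tau/2$. By
\eqref{Gout}, $|G_\tau|\lesssim r^{-1}\tau^{-1/2}\lesssim\tau^{-1}\ell^{-1/2}$.

In either event
$|G_\tau|\lesssim\tau^{-1}\jb{\ell}^{-1/2}\le\tau^{-1}\jb{x_3}^{-1/2}$. With
the variable $z=|x_h|^2/\tau$ we also find
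\[
\int_{r\le\tau/8}|G_\tau|^4\,dx\lesssim\tau^{-3}\int_0^\tau\!\!\int_\R
\frac{dx_3\,dz}{\jb{|x_3|+z}^2}\lesssim\tau^{-3}\log(2\tau).
\]
Since $\frac57<\frac34$, the lemma follows.
\end{proof}

\begin{proposition}\label{disp}
For all $\tau\in\R$ and all $C^5$ vector fields $f\in L^{6/5}$,
\begin{align*}
\|e^{-\tau A}\curl^{-1}f\|_\infty&\lesssim\jb{\tau}^{-1}\|w\,\G{5}f\|_1,\\
\|e^{-\tau A}\curl^{-1}f\|_4&\lesssim\jb{\tau}^{-4/7}\|\G{4}f\|_{6/5}.
\end{align*}
\end{proposition}

\begin{proof}
We use the helical decomposition, as in \cite{LLZ,RT}. The matrix
$c(\xi)=i|\xi|^{-1}\xi\times{}$ satisfies $c^3=c$. The symbols of $\curl^{-1}$
and $A$ are $|\xi|^{-1}c$ and $-i\Lambda c$. So $e^{-\tau A}\curl^{-1}$ has the
symbol
\[
\sum_\pm e^{\pm i\tau\Lambda(\xi)}\,\frac{c\pm c^2}{2|\xi|}.
\]
Decomposing dyadically in $|\xi|$, we get
\begin{equation}\label{LPsum}
e^{-\tau A}\curl^{-1}f=\sum_{\lambda\le1}\lambda^2k_\tau(\lambda\,\cdot)*f
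+\sum_{\lambda>1}\lambda^{-2}\tilde k_\tau(\lambda\,\cdot)*\Delta^2f .
\end{equation}
Both $k_\tau$ and $\tilde k_\tau$ have the form
$\sum_\pm G_{\pm\tau}*\kappa_\pm$, with fixed Schwartz matrices $\kappa_\pm$.
Since $w(x-y)\lesssim w(x)\jb{y}^{1/2}$, they obey the bounds of
Lemma~\ref{kernel}.

\emph{The $L^\infty$ estimate.}
As $w(\lambda x)\le\max\{1,\lambda^{-1/2}\}w(x)$, the right side of
\eqref{LPsum} is bounded by $C\jb{\tau}^{-1}\,w*(|f|+|\Delta^2f|)$. It
therefore suffices to show that
\begin{equation}\label{avg}
\|w*|g|\|_\infty\lesssim\|w\,(|g|+|Sg|)\|_1 .
\end{equation}
The fundamental theorem of calculus along rays gives
$|g(y)|\le\int_1^2(|g|+|Sg|)(\mu y)\,d\mu$. After a change of variables,
\[
(w*|g|)(x)\lesssim\int_{\R^3}(|g|+|Sg|)(y)\int_{1/2}^1w(x-\nu y)\,d\nu\,dy .
\]
The inner integral is $O(w(y))$. Indeed
$\int_0^1\jb{z-\nu y}^{-1/2}d\nu\lesssim\jb{y}^{-1/2}$ for $y,z$ in $\R$ or in
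$\R^2$, uniformly in $z$. This proves \eqref{avg}.

\emph{The $L^4$ estimate.}
Convolution with $k_\tau$ or $\tilde k_\tau$ has norm $O(1)$ on $L^2$, and
norm $O(\jb{\tau}^{-1})$ from $L^1$ to $L^\infty$. By the Riesz--Thorin
theorem, its norm from $L^{4/3}$ to $L^4$ is $O(\jb{\tau}^{-1/2})$. By
Lemma~\ref{kernel}, its norm from $L^1$ to $L^4$ is $O(\jb{\tau}^{-5/7})$. Now
\[
\tfrac56=\tfrac23\cdot\tfrac34+\tfrac13\cdot1,\qquad
\tfrac47=\tfrac23\cdot\tfrac12+\tfrac13\cdot\tfrac57,
\]
so its norm from $L^{6/5}$ to $L^4$ is $O(\jb{\tau}^{-4/7})$. Rescaling
produces the factors $\lambda^{3/4}$ and $\lambda^{-13/4}$ in the two sums of
\eqref{LPsum}, and both are summable.
\end{proof}

\section{The Beltrami defect}\label{s:V}

For divergence free $f$, define
\[
Jf=\curl(x_3f)+t(1+A^2)f .
\]
This field is again divergence free.

\begin{lemma}\label{comm}
We have $LJf=JLf$.
\end{lemma}

\begin{proof}
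By the definition of $A$ and by \eqref{Aprop},
\begin{align*}
A\curl(x_3f)&=-\pa_3\PP(x_3f)=-\PP(x_3\pa_3f)-f,\\
\curl(x_3Af)&=\PP(x_3\curl Af+e_3\times Af)=-\PP(x_3\pa_3f)+A^2f .
\end{align*}
Hence $L\curl(x_3f)=\curl(x_3Lf)-(1+A^2)f$. The last term cancels the one
produced when $\pa_t$ falls on the factor $t$ in $Jf$.
\end{proof}

The Beltrami defect of the solution is
\begin{equation}\label{Vdef}
V=x_3\,\omega+t(u+A^2u)=Ju-e_3\times u .
\end{equation}
Taking the cross product with $\omega$ and with $u$, we obtain the two basic
identities
\begin{align}
t\,u\times\omega&=V\times\omega-t\,A^2u\times\omega,\label{id1}\\
x_3\,u\times\omega&=u\times V-t\,u\times A^2u .\label{id2}
\end{align}

\begin{proposition}\label{Vest}
We have $\|\G{7}V\|_2\lesssim\eps_1t^{\frac27+15\delta}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The equation.}
The difference $\N-u\times\omega$ is a gradient, and
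$\curl(x_3\nabla g)=e_3\times\nabla g$ for every $g$. Thus Lemma~\ref{comm}
gives
\[
LJu=J\N=\curl(x_3\,u\times\omega)+e_3\times(\N-u\times\omega)
+t\,\PP(u\times\omega)+tA^2\N .
\]
We remove the last term by means of
$L(tA\N)=A\N+tA\pa_t\N+tA^2\N$. Set
\[
Z=Ju-tA\N,\qquad E=V-Z=tA\N-e_3\times u .
\]
Then $\dv Z=0$. By \eqref{id1} and \eqref{id2},
\begin{align*}
LZ={}&\curl(u\times V)+\PP(V\times\omega)+e_3\times(\N-u\times\omega)-A\N\\
&-t\big[A\pa_t\N+\curl(u\times A^2u)+\PP(A^2u\times\omega)\big].
\end{align*}
We substitute $V=Z+E$ and $\curl(u\times Z)=Z\cdot\nabla u-u\cdot\nabla Z$. We
also use
\[
\pa_t\N=-\PP(\pa_tu\cdot\nabla u+u\cdot\nabla\pa_tu),\qquad
\pa_tu=\pa_3\psi+\N .
\]
The result is
\begin{equation}\label{Zeq}
LZ+\PP(u\cdot\nabla Z)=\PP(Z\cdot\nabla u+Z\times\omega)+\Rm_1+t\,\Rm_2,
\end{equation}
where
\begin{align*}
\Rm_1={}&\curl(u\times E)+\PP(E\times\omega)+e_3\times(\N-u\times\omega)-A\N\\
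&+tA\PP(\N\cdot\nabla u+u\cdot\nabla\N),\\
\Rm_2={}&A\PP(\pa_3\psi\cdot\nabla u+u\cdot\nabla\pa_3\psi)
-\curl(u\times A^2u)-\PP(A^2u\times\omega).
\end{align*}

\textbf{Step 2.} \emph{The remainders.}
In each product we put one factor $u$, $\nabla u$ or $\omega$ in $L^\infty$
and the other factor in $L^2$. By \eqref{Lp1} and \eqref{mult} we find, in
turn,
\[
\|\G{8}\N\|_2\lesssim\eps_1^2t^{-1+2\delta},\qquad
\|\G{8}E\|_2\lesssim\eps_1t^{2\delta},\qquad
\|\G{7}\Rm_1\|_2\lesssim\eps_1^2t^{-1+3\delta}.
\]
Next, $\curl(u\times A^2u)=\pa_3a\cdot\nabla u-u\cdot\nabla\pa_3a$. So
Lemma~\ref{ident} shows that $\Rm_2$ has the form $A\PP\Q+\Q+\PP\Q$. By
\eqref{nullbd} and \eqref{F1L2},
\[
t\,\|\G{7}\Rm_2\|_2\lesssim t\,\|\jb{x}^{-1}\Psi^2\|_2
\lesssim\eps_1^2t^{-\frac57+8\delta}.
\]

\textbf{Step 3.} \emph{The energy estimate.}
Let $z_k=\|\G{k}Z\|_2$ for $0\le k\le7$, and $z_{-1}=0$. Apply $\Gamma^\alpha$
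with $|\alpha|\le k$ to \eqref{Zeq}, and take the inner product with the
divergence free field $\Gamma^\alpha Z$. The terms $A\Gamma^\alpha Z$ and
$\PP(u\cdot\nabla\Gamma^\alpha Z)$ contribute nothing. By \eqref{leib} and the
Leibniz rule, the other products of $u$ and $Z$ are bounded pointwise by
\[
C|\G{1}u|\,|\G{k}Z|+C|\G{8}u|\,|\G{k-1}Z| .
\]
Using \eqref{BA} for the first term and \eqref{Lp1} for the second, we get
\[
z_k'\le C\eps_1t^{-1}z_k+C\eps_1t^{-1+\delta}z_{k-1}
+C\eps_1^2t^{-\frac57+8\delta}.
\]
Moreover $z_k(1)\lesssim\eps$ by \eqref{data2}. We may assume that
$C\eps_1\le\frac14<\frac27$. Gronwall's inequality and induction on $k$ then
give $z_k\lesssim\eps_1t^{\frac27+(8+k)\delta}$. Since $V=Z+E$, the
proposition follows.
\end{proof}

\section{Time decay of the nonlinearity}\label{s:decay}

We now estimate the nonlinearity in the norms of Proposition~\ref{disp}. Away
from the vertical axis we use the null forms, and near the axis we use $V$.

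\begin{lemma}\label{source}
There is a vector field $F$ such that $\N=-\PP F$ and
\[
\|w\,\G{7}F\|_1+\|\G{7}F\|_{6/5}\lesssim\eps_1^2t^{-1.01},\qquad
\|F\|_2\lesssim\eps_1^2t^{-5/3}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{A pointwise bound.}
Since $u\cdot\nabla u=\frac12\nabla|u|^2-u\times\omega$, the identities
\eqref{id1} and \eqref{A2} give
\[
u\cdot\nabla u=\nabla\Pi+\Q-t^{-1}V\times\omega,\qquad
\Pi=\tfrac12|u|^2+u\cdot\pa_3a+\tfrac12|\pa_3\psi|^2 .
\]
Let $\chi=x_3^2/\jb{x}^2$, so that $1-\chi=\jb{x_h}^2/\jb{x}^2$. Define
\[
F=u\cdot\nabla u-\nabla(\chi\Pi)
=(1-\chi)\,u\cdot\nabla u-\Pi\nabla\chi+\chi\Q-t^{-1}\chi\,V\times\omega .
\]
Then $\N=-\PP F$. The functions $\nabla\chi$, $S\chi=2x_3^2\jb{x}^{-4}$ and
$\Omega\chi=0$ are symbols of order $-1$. Hence
$|\Gamma^\alpha\chi|\lesssim\jb{x}^{-1}$ whenever $|\alpha|\ge1$. Write
$v=|\G{7}V|$. By \eqref{nullbd},
\[
|\G{7}F|\lesssim F_1+F_2,\qquad F_1=\frac{\Psi^2}{\jb{x}},\qquad
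F_2=\frac{\jb{x_3}}{t\jb{x}}\,v\,|\G{7}\omega| .
\]

\textbf{Step 2.} \emph{The term $F_1$.}
We have $\jb{x}^{-1}\in L^q$ for $q>3$, and
\begin{equation}\label{wint}
w\jb{x}^{-1}\in L^q\qquad\text{for }q>2 .
\end{equation}
To see \eqref{wint}, bound $\jb{x_3}^{-1/2}\jb{x}^{-1}$ by
$\jb{x_3}^{-1/2}\jb{x_h}^{-1}$, and integrate the $q$-th power of
$\jb{x_h}^{-1/2}\jb{x}^{-1}$ in $x_3$ first. H\"older's inequality and
\eqref{Lp2} now give
\[
\|wF_1\|_1+\|F_1\|_{6/5}\lesssim\|\Psi\|_{4^-}^2
\lesssim\eps_1^2t^{-\frac87+8\delta}.
\]
The norm $\|F_1\|_2$ was estimated in \eqref{F1L2}.

\textbf{Step 3.} \emph{The term $F_2$.}
By Proposition~\ref{Vest} and \eqref{Lp1},
\begin{align*}
\|F_2\|_{6/5}&\lesssim t^{-1}\|v\|_2\|\Psi\|_3
\lesssim\eps_1^2t^{-\frac{23}{21}+16\delta},\\
\|F_2\|_2&\lesssim t^{-1}\|v\|_2\|\G{10}\psi\|_\infty
\lesssim\eps_1^2t^{-\frac{12}7+16\delta}.
\end{align*}
For the weighted norm we need some decay of $\omega$ in $x_3$. Each
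$[\Gamma,x_3]$ equals $0$, $1$ or $x_3$, and $x_3\omega=V-t(u+\pa_3a)$ by
\eqref{Vdef}. Therefore
\[
(t+|x_3|)\,|\G{7}\omega|\lesssim v+t\Psi .
\]
Since $w\jb{x_3}/\jb{x}\lesssim\jb{x_h}^{-1/2}$, it follows that
\[
wF_2\lesssim\frac{v^2}{t^2}+\frac{v\,\Psi}{\jb{x_h}^{1/2}(t+|x_3|)}.
\]
Let $\frac1q=\frac14-\delta$. As $q>4$, the $L^q$ norm of
$\jb{x_h}^{-1/2}(t+|x_3|)^{-1}$ is $O(t^{-3/4})$. Hence
\[
\|wF_2\|_1\lesssim t^{-2}\|v\|_2^2+t^{-3/4}\|v\|_2\|\Psi\|_{4^-}
\lesssim\eps_1^2\big(t^{-\frac{10}7+30\delta}+t^{-\frac{29}{28}+19\delta}\big).
\]
With $\delta=10^{-3}$ we have $\frac{29}{28}-19\delta>1.01$ and
$\frac{12}7-16\delta>\frac53$. The other exponents are better.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boot}]
The bound for $\|\N\|_2$ is contained in Lemma~\ref{source}. Since
$L\psi=-\curl^{-1}F$, Duhamel's formula reads
\[
\psi(t)=e^{-(t-1)A}\curl^{-1}u_0-\int_1^te^{-(t-s)A}\curl^{-1}F(s)\,ds .
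\]
We may commute any $\Gamma$ through $e^{-\tau A}\curl^{-1}$, provided we
replace $S$ by $S+1$. By \eqref{wint}, $w\jb{x}^{-1-\beta}\in L^2$. Also
$\jb{x}^{-1-\beta}\in L^3$. Thus \eqref{data2} gives
\[
\|w\,\G{7}u_0\|_1+\|\G{7}u_0\|_{6/5}\lesssim\eps .
\]
Proposition~\ref{disp} and Lemma~\ref{source} now yield
\begin{align*}
\|\G{2}\psi(t)\|_\infty&\lesssim\eps t^{-1}
+\eps_1^2\int_1^t\jb{t-s}^{-1}s^{-1.01}\,ds\lesssim(\eps+\eps_1^2)\,t^{-1},\\
\|\psi(t)\|_4&\lesssim\eps t^{-4/7}
+\eps_1^2\int_1^t\jb{t-s}^{-4/7}s^{-1.01}\,ds\lesssim(\eps+\eps_1^2)\,t^{-4/7}.
\end{align*}
This is the required bound for $B(t)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Interpolation estimates}

The next lemma is a Gagliardo--Nirenberg inequality for the fields $\Gamma$.
The argument is the usual one; compare \cite{GHPW,RT}.

\begin{lemma}\label{GN}
Let $m\ge2$. For $0\le j\le m$, let $s_j$ and $1/p_j$ be affine functions of
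$j$, with $2\le p_0\le\infty$ and $2\le p_m<\infty$. Put
$N_j=\|\jb{x}^{s_j}\G{j}f\|_{p_j}$. If $N_0$ and $N_m$ are finite, then
\[
N_j\lesssim N_0^{1-j/m}N_m^{j/m}.
\]
In particular, whenever $i+j\le m$,
\begin{equation}\label{moser}
\big\||\G{i}f|\,|\G{j}f|\big\|_2\lesssim\|f\|_\infty\|\G{m}f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f$ is real and scalar. After a radial truncation and a
mollification, we may also assume that $f\in C_c^\infty$. Each $\Gamma$ has
constant divergence, and $|\Gamma\jb{x}^s|\lesssim\jb{x}^s$. Let $0<j<m$,
$p=p_j$, and $h=\Gamma^\alpha f$ with $|\alpha|\le j-1$. Integration by parts
gives
\[
\int\jb{x}^{ps_j}|\Gamma h|^p\,dx\lesssim
\int\jb{x}^{ps_j}|h|\,\big(|\Gamma^2h|+|\Gamma h|\big)\,|\Gamma h|^{p-2}\,dx .
\]
By H\"older's inequality,
$\|\jb{x}^{s_j}\Gamma h\|_p^2\lesssim N_{j-1}N_{j+1}$. The same bound for
$\|\jb{x}^{s_j}f\|_p^2$ is immediate. Thus $N_j^2\lesssim N_{j-1}N_{j+1}$. So
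$\log N_j+Cj^2$ is convex in $j$ for a large $C$, which proves the first
claim. For \eqref{moser}, reduce to $i+j=m$ and take $s_j=0$, $p_0=\infty$,
$p_m=2$.
\end{proof}

\subsection{Initial data and local solutions}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $I_\nu=\zeta(\nu|D|)$, where $\zeta\in C_c^\infty(\R)$ is real and equals
$1$ near $0$. This operator commutes with $\pa_j$ and $\Om$. Its iterated
commutators with $S$ are bounded on $L^2$ and $L^\infty$, uniformly in $\nu$.

\emph{The data.}
Every word of length at most $M$ is a combination of operators
$\pa^\gamma S^j\Om^k$ with $|\gamma|+j+k\le M$. Recall that
$\Delta S=(S+2)\Delta$, $S^*=-S-3$, $\Om^*=-\Om$ and $[S,\Om]=0$. For
$f=I_\nu u_0$ and $l+j+k\le M$, we obtain
\begin{align*}
\|\nabla^lS^j\Om^kf\|_2^2
&=\big((S+2l)^j\Om^k(-\Delta)^lf,\ S^j\Om^kf\big)_{L^2}\\
&\lesssim\|f\|_{H^{2M}}\sum_{j'+k'\le2M}\|S^{j'}\Om^{k'}f\|_2\lesssim\eps^2 .
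\end{align*}
Letting $\nu\to0$ gives $\|\G{M}u_0\|_2\lesssim\eps$. Now apply Lemma~\ref{GN}
with $m=M$, $p_j=2$ and $s_j=(1+\beta_0)(1-j/M)$. Since
$M\ge24(1+1/\beta_0)$, we have $s_{12}\ge1+\beta$. This proves \eqref{data2}.

\emph{The energy inequality.}
Apply $\Gamma^\alpha$ with $|\alpha|\le M$ to \eqref{eqn}, and take the inner
product with $\Gamma^\alpha u$. The terms $A\Gamma^\alpha u$ and
$\PP(u\cdot\nabla\Gamma^\alpha u)$ drop out. By \eqref{leib}, the rest is
bounded by products $|\G{i}u||\G{j}u|$ with $i,j\ge1$ and $i+j\le M+1$. Using
\eqref{moser} with $m=M-1$ for the family $(u,\Gamma u)$, we get
\begin{equation}\label{apriori}
\frac{d}{dt}\|\G{M}u\|_2\le C\|\G{1}u\|_\infty\|\G{M}u\|_2 .
\end{equation}

\emph{Existence and uniqueness.}
We follow Friedrichs' method, as in \cite[Chapter 3]{MB}. Replace $\N$ by
$-\PP I_\nu(I_\nu u\cdot\nabla I_\nu u)$. This gives an ordinary differential
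equation in the Hilbert space of divergence free fields with norm
$\|\G{M}u\|_2$. Its solutions satisfy \eqref{apriori} uniformly in $\nu$,
because a term containing a commutator of $S$ with $I_\nu$ carries one vector
field fewer and is again covered by \eqref{moser}.

Since $\|\G{1}u\|_\infty\lesssim\|\G{M}u\|_2$, these solutions are bounded on
a time interval depending only on $\|\G{M}u_0\|_2$. The $L^2$ estimate for
differences shows that they converge in $C_tL^2$. By Lemma~\ref{GN}, the
convergence also holds after applying $M-1$ vector fields. The limit solves
\eqref{eqn} and satisfies \eqref{energy}. Repeating the construction gives the
maximal solution and the continuation criterion. If $\tilde u$ is another
solution, then
$\frac{d}{dt}\|u-\tilde u\|_2\le\|\nabla u\|_\infty\|u-\tilde u\|_2$, which
gives uniqueness.

\emph{The weighted norm.}
The field $u$ solves the linear equation $\pa_th=-Ah-\PP(h\cdot\nabla u(t))$.
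The operator on the right is bounded on $L^2$. By \eqref{mult} it is also
bounded on the space with norm $\|\jb{x}\G{12}h\|_2$. In both spaces it is
norm continuous in $t$, because $\G{13}u\in C_tL^\infty$. Existence in the
smaller space and uniqueness in the larger one show that
$\jb{x}\G{12}u\in C^1_tL^2$.
\end{proof}

\end{document}
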